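# Game dynamics and correlated equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each of the main families of evolutionary dynamics, in one population or in several, there is a finite game in which *almost every* solution eliminates *every* strategy used in a correlated equilibrium. This holds for all regular payoff-monotone dynamics in continuous or discrete time, including the replicator dynamics and multiplicative weights. It also holds for the Smith and Brown–von Neumann–Nash dynamics, their hybrids, and the best-reply dynamics.

## 1 Introduction

Game dynamics may cycle forever (Shapley, 1964), and this cannot be avoided within broad classes of dynamics (Hofbauer and Swinkels, 1996; Hart and Mas-Colell, 2003; Milionis et al., 2023). Yet a cycle may revolve around an equilibrium, so equilibrium analysis might still identify some of the surviving strategies. This seems most plausible for correlated equilibrium, which is permissive and which some adaptive procedures reach on average (Hart, 2005).

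Viossat (2007, 2008a) showed that many single-population dynamics can eliminate all strategies used in correlated equilibrium. In those examples the equilibrium is strict, so it attracts an open set of initial conditions. Viossat (2012) then obtained elimination from almost all initial conditions, but only for Nash equilibrium, for one population, and for the replicator and best-reply dynamics. He conjectured that the same occurs for many other dynamics, including multi-population ones, and asked whether it can occur for correlated equilibrium. Recent work on cycles (Biggar and Papadimitriou, 2026; Abbadi et al., 2026) gives criteria for local stability, which leave these global questions open.

We prove the conjecture for the standard families of dynamics, in the stronger form that involves correlated equilibrium. Two constructions are used.

For dynamics that introduce unused strategies, we place the strategies on three concentric rings, and each player wants to be slightly ahead of the other. The outer rings are costly and pay off only against a predictable opponent. No correlated equilibrium makes the opponent predictable, but the dynamics produces a rotating wave which does.

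For imitation dynamics, a cycle of Shapley's type serves as a clock. It activates in turn the two sides of a matching pennies game. Being zero-sum, this game is worth nothing in correlated equilibrium. Under the dynamics, however, each side observes the other for a long time before it is itself played. Small biases are thereby amplified until a costly high-stakes strategy takes over.

Both games are perturbed potential games, a device due to Hofbauer and Swinkels (1996). The rings are inspired by the hypnodisk game of Hofbauer and Sandholm (2011). The geometric slowing of the clock is familiar from Shapley (1964) and Gaunersdorfer and Hofbauer (1995). Our arguments on correlated equilibria use dual vectors, as in Nau and McCardle (1990) and Myerson (1997).

Section 2 treats the rings and Section 3 the clock. Section 4 discusses extensions and limits. Appendix A determines the equilibria of our games, and Appendix B deals with the best-reply dynamics.

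*Notation and definitions.* There are $p\in\{1,2\}$ populations playing a finite two-player game, which is symmetric if $p=1$. For a given population with $N$ strategies, $x$ is its state and $y$ is the state of the opposing population, with $y=x$ if $p=1$. Its payoff vector is $\pi=Uy$, and $\bar\pi=x\cdot\pi$. A strategy $k$ is *eliminated* if $x_k(t)\to0$. It is *used in correlated equilibrium* if it has positive probability in some correlated equilibrium, symmetric or not. "Almost every" refers to Lebesgue measure.

A *regular monotone dynamics* has the form

$$\dot x_k=x_kg_k(x,\pi)\qquad\text{or}\qquad x_k^{+}=x_k\exp g_k(x,\pi).\tag{1.1}$$

We require that the simplex be invariant, that $g$ be $C^2$, that $g_k>g_l\iff\pi_k>\pi_l$, and that $\partial(g_k-g_l)/\partial\pi_k>0$ at $\pi=0$ for $k\neq l$. Only small payoffs will matter. Examples are the replicator dynamics in continuous and discrete time, its Maynard Smith version, and multiplicative weights. So are the payoff-functional dynamics $g_k=\phi(\pi_k)-\sum_l x_l\phi(\pi_l)$ with $\phi$ smooth and $\phi'>0$.

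A *hybrid dynamics* (see Sandholm, 2010) has the form

$$\dot x_k=\sum_j(x_j\rho_{jk}-x_k\rho_{kj}),\qquad \rho_{jk}=\frac{\alpha(\pi_k-\pi_j)+\beta(\pi_k-\bar\pi)}{N}+x_k\gamma(\pi_k-\pi_j).\tag{1.2}$$

The functions $\alpha,\beta,\gamma$ vanish on $\mathbb R_-$, are nondecreasing and $C^1$ on $\mathbb R_+$, and satisfy $\alpha'(0^+)+\beta'(0^+)>0$. Taken alone and linear on $\mathbb R_+$, the three terms give the Smith, Brown–von Neumann–Nash (BNN) and replicator dynamics.

The *best-reply dynamics* is $\dot x\in BR(y)-x$, where $BR(y)$ is the set of mixed best replies to $y$.

When $p=2$, the populations may follow different dynamics of the same family, both in continuous time or both in discrete time.

**Theorem 1.1.** *Let $p\in\{1,2\}$. For every regular monotone dynamics, for every hybrid dynamics, and for the best-reply dynamics, there is a finite two-player game in which, from almost every initial condition, all strategies used in correlated equilibrium are eliminated. For monotone dynamics the game is $16\times16$ if $p=1$ and $12\times12$ if $p=2$.*

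**Theorem 1.2.** *(a) For every hybrid dynamics and $p=1$, the conclusion of Theorem 1.1 holds on an open set of symmetric games, each with a unique correlated equilibrium.*

*(b) For every regular monotone dynamics and $p\in\{1,2\}$, there is an open set of games (of symmetric games if $p=1$) in which, from almost every initial condition, all strategies used in Nash equilibrium are eliminated.*

## 2 Hybrid dynamics

### 2.1 Two lemmas

The first lemma confines the solutions of a perturbed potential game.

**Lemma 2.1.** *Let $f$ and $G\ge0$ be continuous on a compact set $\mathcal K\subset\mathbb R^d$. Assume that $Z=\{G=0\}$ is a finite union of disjoint compact sets $Z_i$, on each of which $f$ is constant. For all $r,L>0$ there is $\eta>0$ with the following property. Every $L$-Lipschitz curve in $\mathcal K$ along which $f$ is absolutely continuous and $\dot f\ge G-\eta$ eventually stays within distance $r$ of a single $Z_i$.*

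*Proof.* We may assume that the $Z_i$ are more than $3r$ apart. Let $2g>0$ be a lower bound for $G$ at distance at least $r/2$ from $Z$. Choose $r'<r/2$ such that $|f-f(Z_i)|<gr/(4L)$ within distance $r'$ of $Z_i$. Choose $\eta\le g$ smaller than the minimum of $G$ at distance at least $r'$ from $Z$.

Outside the $r'$-neighborhood of $Z$, the function $f$ increases at a rate bounded away from zero. The curve therefore returns to this neighborhood at arbitrarily late times. An excursion that reaches distance $r$ raises $f$ by at least $gr/(2L)$, so it leads to a set $Z_i$ with a strictly higher value of $f$. Any other excursion returns to the same $Z_i$. Hence only finitely many excursions reach distance $r$. ∎

The second lemma is a form of the classical cone argument.

**Lemma 2.2.** *For all $\kappa,C>0$ there is $r_0>0$ with the following property. Let $q$, $W\ge0$, $d\ge0$ be bounded Lipschitz functions on $\mathbb R_+$, and let $u\ge0$ satisfy $q\le u^2$. Assume that, for some $r\le r_0$ and almost all $t$,*

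$$\dot q\ge\kappa u^2-Cu(W+rd),\qquad \dot W\le Crd,\qquad \dot d\le C(u+W+rd).\tag{2.1}$$

*If $W(0)=0$, then $q(0)\le d(0)^2/100$.*

*Proof.* Put $\eta=\min\{1/10,\kappa/(20C)\}$, $r_0=\kappa\eta^2/(20C)$ and $H=q-(W/\eta)^2-(\eta d)^2$. When $H>0$ we have $W\le\eta u$ and $d\le u/\eta$, so

$$\dot H\ge(\kappa-4C\eta-5Cr/\eta^2)u^2\ge\kappa H/2 .$$

Since $H$ is bounded, $H(0)\le0$. ∎

We will apply this lemma to the difference of two solutions that both stay forever in a closed set. Suppose some fixed direction has $W=0$ and $q>d^2/100$. Then every line parallel to it contains at most one initial condition of such a solution. By Fubini's theorem, these initial conditions form a null set. The time-$t$ maps of our dynamics are bi-Lipschitz, so the initial conditions of solutions that *eventually* stay in the closed set also form a null set.

### 2.2 A game on three rings

Identify $\mathbb R^2$ with $\mathbb C$. Each player has $N=3n$ strategies, divided into rings $L_1,L_2,L_3$. The strategies $k\in L_a$ are placed at the $n$ points $v_k$ with $v_k^n=a^n$. The game is symmetric, with

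$$u_{kl}=\langle v_k,e^{i\theta}v_l\rangle-\frac a2-20\cdot\mathbf 1_{\{ab=3\}}\qquad(k\in L_a,\ l\in L_b).\tag{2.2}$$

Let $z=\sum_k x_kv_k$, and let $X_a$ be the share of $L_a$ in $x$. Define $z'$ and $Y_a$ likewise from $y$. For $k\in L_a$,

$$\pi_k=\langle v_k,e^{i\theta}z'\rangle+F_a(Y),\qquad F_1=-\tfrac12-20Y_3,\quad F_2=-1,\quad F_3=-\tfrac32-20Y_1 .$$

**Proposition 2.3.** *Let $\pi/n<\theta<\pi/2$. Only strategies of $L_1$ are used in correlated equilibrium. If $n$ is odd, every neighborhood of the game contains an open set of symmetric games with a unique correlated equilibrium, supported in $L_1\times L_1$.*

*Proof.* See Appendix A. ∎

**Proposition 2.4.** *Fix a hybrid dynamics. Let $\varepsilon>0$ be small, $n$ large and $\theta\in(\pi/n,2\pi/n)$. In the game $\varepsilon U$, almost every solution eliminates all strategies of $L_1$.*

*Proof.* Up to a change of time, multiplying the payoffs by $\varepsilon$ amounts to replacing $\alpha(\cdot)$ by $\alpha(\varepsilon\,\cdot)/\varepsilon$, and similarly for $\beta$ and $\gamma$. All payoff differences in (2.2) are below $50$. We may thus work with $U$ and assume that on $(0,50]$ the three derivatives are at most $K$, and that $\alpha'\ge\kappa$ or $\beta'\ge\kappa$ throughout. The constants below depend only on $\kappa$ and $K$, not on $n$. We fix a small $r>0$ first, and then take $n$ large.

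*Step 1: confinement.* We have $\|\dot x\|_1\le C$. Moreover,

$$\dot x\cdot\pi=\sum_{j,k}x_j\rho_{jk}(\pi_k-\pi_j)\ge\frac\kappa N\sum_k[\pi_k-\bar\pi]_+^2,\tag{2.3}$$

because each of the three terms of $\rho$ contributes a nonnegative amount, and Jensen's inequality applies to the $\alpha$-term.

Let $\mathcal K$ be the set of $(z,X,z',Y)$ with $|z|\le\sum aX_a$ and $|z'|\le\sum aY_a$. Define

$$f=\langle z,z'\rangle-\sum_a\tfrac a2(X_a+Y_a)-20(X_1Y_3+X_3Y_1).$$

The partial derivatives of $f$ in $x$ and in $y$ are the payoffs, up to $O(\theta)$. As $n\to\infty$, the right side of (2.3) converges uniformly to

$$G_1=\frac\kappa{6\pi}\sum_a\int_0^{2\pi}\Big[a|z'|\cos\varphi+F_a(Y)-\langle z,z'\rangle-\sum_bX_bF_b(Y)\Big]_+^2d\varphi .$$

Define $G_2$ symmetrically, and put $G=G_1+G_2$. Then $\dot f\ge G-o(1)$.

If $G_1=0$, then $X$ is carried by the rings that maximize $a|z'|+F_a(Y)$. If in addition $z'\ne0$, then $z=(\sum aX_a)z'/|z'|$. So $G=0$ leaves two cases.

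- $z=z'=0$. Ring 2 beats ring 3, so $X_3=Y_3=0$. Then ring 1 beats ring 2, so $X_1=Y_1=1$. Call this point $O$.
- $|z|,|z'|\ge1$. Ring 2 beats ring 1, so $X_1=Y_1=0$. Then ring 3 beats ring 2, so $X_3=Y_3=1$, $z=z'$ and $|z|=3$. Call this circle $\Gamma$.

The function $f$ is constant on $\Gamma$. By Lemma 2.1, every solution eventually stays close to $O$ or close to $\Gamma$.

*Step 2: near $\Gamma$.* Suppose that the strategies of a set $A$ earn at most $\bar\pi$, and earn at least $\mu>0$ less than all other strategies. Then nobody switches into $A$ from outside. Members of $A$ switch to a best reply at a rate of at least $\kappa\mu\,x(A)/N$. Therefore

$$\tfrac{d}{dt}x(A)\le-(\kappa\mu/N)\,x(A)^2 .\tag{2.4}$$

Near $\Gamma$, the payoffs are below $-17$ in $L_1$ and above $-11$ elsewhere, and $\bar\pi>7$. So (2.4) applies to $A=L_1$, which is eliminated.

*Step 3: near $O$.* Let $\mathcal N_r$ be the convex set of states where $|z|,|z'|,1-X_1,1-Y_1\le r$. Consider two solutions that stay in $\mathcal N_r$, and write $\delta$ for differences between them. Put

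$$d=\|\delta x\|_1+\|\delta y\|_1,\qquad u^2=|\delta z|^2+|\delta z'|^2,\qquad q=\langle\delta z,\delta z'\rangle,\qquad \omega=e^{i\theta}\delta z'.$$

Let $W$ be the part of $d$ that comes from $L_2\cup L_3$. A difference of velocities is an average of derivatives along the segment joining the two states. It is therefore enough to estimate these derivatives.

On $\mathcal N_r$, the payoffs in $L_1$ and $\bar\pi$ equal $-\frac12+O(r)$, while the other payoffs are at most $-1+O(r)$. So for $j\in L_1$ we have $\rho_{jk}=0$ when $k\notin L_1$, and $\sum_k\rho_{jk}=O(r)$. For every $j$ we have $\sum_k\rho_{jk}=O(1)$ and $\sum_k|\delta\rho_{jk}|=O(d)$.

For $k\notin L_1$ it follows that

$$\delta\dot x_k=\sum_{j\notin L_1}\delta x_j\rho_{jk}-\delta x_k\sum_j\rho_{kj}+e_k',\qquad \sum_k|e'_k|=O(rd).$$

The first two terms do not increase the $\ell^1$ norm. Hence $\dot W\le Crd$.

For $j,k\in L_1$ we have $\delta(\pi_k-\pi_j)=\langle v_k-v_j,\omega\rangle$ and $\delta(\pi_k-\bar\pi)=\langle v_k,\omega\rangle+O(W+rd)$. Let $\alpha'_{jk},\beta'_k,\gamma'_{jk}$ be the derivatives at the corresponding payoff differences, and put $c_{jk}=x_j(\alpha'_{jk}/N+x_k\gamma'_{jk})$. Up to an error $O(W+rd)$ in $\ell^1$ norm,

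$$\delta\dot x=\sum_{j,k\in L_1}\Big(c_{jk}\langle v_k-v_j,\omega\rangle+\frac{x_j\beta'_k}N\langle v_k,\omega\rangle\Big)(e_k-e_j).$$

This gives $\dot d\le C(u+W+rd)$. It also gives $\delta\dot z=B\omega+O(W+rd)$, where

$$B=\sum_{j,k\in L_1}c_{jk}(v_k-v_j)(v_k-v_j)^{T}+\frac1N\sum_{k\in L_1}\beta'_k\,v_kv_k^{T},\qquad\|B\|\le C .$$

We claim that $B\ge\kappa'I$ whenever $z'\neq0$, for a constant $\kappa'>0$. Let $e$ be the direction of $e^{i\theta}z'$, and let $A$ be the set of $k\in L_1$ within angle $\pi/3$ of $e$. The points of $A$ fill an arc. So for every vector $v$, the matrix $\frac1N\sum_{k\in A}(v_k-v)(v_k-v)^T$ is bounded below by an absolute positive multiple of $I$.

Each $k\in A$ satisfies $\pi_k-\bar\pi\ge\langle v_k-z,e^{i\theta}z'\rangle>0$. This proves the claim if $\beta'\ge\kappa$. Each $k\in A$ also earns more than every $j\in L_1$ with $\langle v_j,e\rangle\le1/4$. Since $|z|\le r$, these $j$ have total share at least $1/6$. This proves the claim if $\alpha'\ge\kappa$.

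Along the segment, $z'$ vanishes at most once, unless $\omega=0$. Hence $\dot q\ge(\kappa'-C\theta)u^2-Cu(W+rd)$, and (2.1) holds for large $n$.

Take $\delta x=\delta y=e_k-e_l$ with $k,l\in L_1$ and $|v_k-v_l|\ge1$. This direction has $W=0$, $d=4$ and $q\ge1$. By Lemma 2.2, the solutions that eventually stay in $\mathcal N_r$ start from a null set. All other solutions are covered by Step 2. ∎

**Proposition 2.5.** *For $n$ large and all but finitely many $\theta\in(\pi/n,2\pi/n)$, the best-reply dynamics in game (2.2) has a unique solution from almost every initial condition, and this solution eliminates $L_1$.*

*Proof.* See Appendix B. ∎

No rescaling is needed for the Smith, BNN and best-reply dynamics. A single game therefore serves for all three, in one or in two populations.

*Robustness.* With Proposition 2.3, the next result proves Theorem 1.2(a).

**Proposition 2.6.** *If $p=1$, the conclusion of Proposition 2.4 holds in all symmetric games close enough to $\varepsilon U$.*

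*Proof.* Fix $n$ and $\theta$. Steps 1 and 2 are unaffected by a small perturbation. Consider a solution that stays in $\mathcal N_r$. By (2.4), $X_2+X_3\to0$.

In the unperturbed game, on the face $X_1=1$ of $\mathcal N_r$, we have $|\dot z|\le C|z|$. By (2.3), we also have $\langle\dot z,e^{i\theta}z\rangle=\dot x\cdot\pi\ge\kappa''|z|^2$ with $\kappa''>0$ independent of $n$. Thus $\langle\dot z,z\rangle\ge\kappa''|z|^2/2$. By continuity, given $r'>0$ and a small enough perturbation, our solution eventually stays in $\mathcal N_{r'}$.

Below, $o(1)$ tends to zero with $r'$ and with the perturbation. The divergence of (1.2) is

$$-\sum_{j\ne k}\rho_{jk}+\sum_{j\neq k}x_j(\partial_k-\partial_j)\rho_{jk}.$$

In the first sum, the total switching rate out of a strategy of $L_a$ is $R_a+o(1)$, where

$$R_1=0,\qquad R_2=\tfrac13\alpha(\tfrac12)+\gamma(\tfrac12),\qquad R_3=\tfrac13\alpha(21)+\tfrac13\alpha(\tfrac{41}2)+\gamma(21).$$

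In the second sum, only $j,k\in L_1$ contribute more than $o(1)$. For these,

$$(\partial_k-\partial_j)(\pi_k-\pi_j)=|v_k-v_j|^2\cos\theta+o(1),\qquad\sum_jx_j(\partial_k-\partial_j)(\pi_k-\bar\pi)=\cos\theta+o(1).$$

At almost every state the payoffs in $L_1$ are distinct. Then some $k\in L_1$ earns more than $\bar\pi$, and each pair $\{j,k\}$ has a worse member, whose share is at least $x_jx_k$. Also $\sum_{\{j,k\}\subset L_1}x_jx_k|v_k-v_j|^2=1+o(1)$. Whether $\alpha'\ge\kappa$ or $\beta'\ge\kappa$, the divergence is therefore at least

$$\frac{\kappa\cos\theta}{N}-n(R_2+R_3)-o(1).$$

In $\mathcal N_{r'}$, the share $X_3$ decays at rate at least $R_3-o(1)$, and $X_2+X_3$ decays at rate at least $R_2-o(1)$. Let $E$ be the set of states whose solution stays in $\mathcal N_{r'}$. Its image at time $t$ has volume at most $C\exp\big(-t\,[n(R_2+R_3)-o(1)]\big)$. Comparing with Liouville's formula as $t\to\infty$ shows that $E$ is null. ∎

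## 3 Monotone dynamics

Fix a regular monotone dynamics. Since $g_k-g_l$ vanishes when $\pi_k=\pi_l$, we can write $g_k-g_l=h_{kl}\cdot(\pi_k-\pi_l)$ with $h_{kl}$ of class $C^1$. Differentiate the identity $(g_k-g_l)+(g_l-g_i)+(g_i-g_k)=0$ in $\pi$ at $\pi=0$. This shows that $h_{kl}(x,0)=h(x)$ does not depend on $k,l$. By regularity, $\kappa\le h\le K$ for some $\kappa,K>0$.

We study games $\varepsilon U$, and $\pi$ now denotes the payoffs in $U$. In continuous time we rescale time by $\varepsilon$. In discrete time we let each period last $\varepsilon$ and interpolate the ratios $x_k/x_l$ log-linearly. Within each population,

$$\frac d{dt}\ln\frac{x_k}{x_l}=h_{kl}\cdot(\pi_k-\pi_l),\qquad h_{kl}=h+O(\varepsilon),\tag{3.1}$$

where $h_{kl}$ is bounded in $C^1$ norm as a function of the state. In discrete time the right side is evaluated at the start of the period. Shares change by a factor $1+O(\varepsilon)$ during a period, so this lag needs attention only where we mention it.

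### 3.1 A clock

Let $m=2p+2$, and group the strategies into *classes* $j\in\mathbb Z_m$. If $p=2$, the even classes belong to one population and the odd classes to the other. Let $X_j$ be the share of class $j$ in its population, and call $j^*=j+p+1$ the *antipode* of $j$. The clock payoff of class $j$ is

$$b_j=\theta(X_{j-1}-X_{j+1})-X_{j^*}.\tag{3.2}$$

For $p=2$ this is a version of Shapley's game. For both values of $p$, the shares in each population sum to one, which gives

$$b_{j+p}-b_j=p\theta-\big(1+(p+1)\theta\big)X_{j-1}+\big(1-(p+1)\theta\big)X_{j^*}\ \ge\ \theta-2X_{j-1}.\tag{3.3}$$

Call $U$ a *$\theta$-clock game* if all classes have two strategies or all have four, and if every strategy of class $j$ always earns within $\theta^2$ of $b_j$. A *leader* is a class with the largest share in its population. Integers used as class labels are read modulo $m$.

**Lemma 3.1.** *For small $\theta$ there are numbers $M<M'$, depending only on $\theta$ and the dynamics, with $M\to\infty$ as $\theta\to0$ and with the following property. Let $U$ be a $\theta$-clock game and $\varepsilon\le\theta^2$. For almost every initial condition there are constants $C,\lambda>0$ and times $t_l$, $l\ge l_0$, with $Mt_l\le t_{l+1}\le M't_l$, such that during phase $l$, the interval $[t_l,t_{l+1}]$:*

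- *the leaders are $l-p+1,\dots,l$;*
- *$X_{l-p}\le Ce^{-\lambda(t-t_l)}$ and $X_{l+1}\le Ce^{-\lambda(t_{l+1}-t)}$;*
- *each of the remaining classes, which are the antipodes of the leaders, has share at most $Ce^{-\lambda t}$.*

*Proof.* Let $\bar b$ be the average of $b$ in the population of $j$. By (3.1),

$$\dot X_j/X_j=h\,(b_j-\bar b)+O(\theta^2).\tag{3.4}$$

We fix a small $r$ first, and then take $\theta$ small.

*Step 1: confinement.* Let $f=-\frac12\sum_jX_jX_{j^*}$. Let $G$ be the sum, over the populations, of the variance of $X_{j^*}$ when $j$ is drawn according to $X$. Then $\dot f\ge\kappa G-C\theta$.

The zero set of $G$ consists of $\Gamma=\{f=0\}$ and finitely many points. At these points the set of used classes is invariant under $j\mapsto j^*$, and each population is uniform on its support. One of them is the *center*, where all classes are used. By Lemma 2.1, every solution eventually stays within $r$ of $\Gamma$ or of one of these points.

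At each point other than the center, some class and its antipode are both unused. Near that point this class earns $O(r+\theta)$, while $\bar b\le-\frac12+O(r+\theta)$. Its share grows exponentially, so no interior solution stays there.

*Step 2: the center.* Consider two solutions that stay within $r$ of the center. Let $d$ be the $\ell^1$ norm of their difference, and put $u^2=\sum_j(\delta X_j)^2$ and $q=-\frac12\sum_j\delta X_j\,\delta X_{j^*}$.

In continuous time, $\dot x_k=x_k\sum_lx_lh_{kl}(\pi_k-\pi_l)$, and near the center all payoff differences are $O(r+\theta)$. Differentiating, and using $X_j=p/m+O(r)$, gives

$$\delta\dot X_j=-\frac{p\,h}m\,\delta X_{j^*}+O(r+\theta)\,d,\qquad\dot d\le Cu+C(r+\theta)d .$$

In discrete time, the one-period map is the identity plus $\varepsilon$ times this vector field, up to $O(\varepsilon^2)$ in $C^1$ norm. So it is bi-Lipschitz, and the same estimates hold for the linearly interpolated solutions.

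Thus (2.1) holds with $W=0$ and with $r+\theta$ in place of $r$. Take $\delta X_0=\delta X_{p^*}=1$ and $\delta X_p=\delta X_{0^*}=-1$, moving one strategy in each of these classes. This direction has $q=2$ and $d=4$. By Lemma 2.2, the solutions that eventually stay near the center start from a null set.

*Step 3: the cycle.* Consider an interior solution that stays near $\Gamma$, and let $\Pi=\max_jX_jX_{j^*}$. Applying (3.4) to a maximizing pair gives

$$\tfrac d{dt}\ln\Pi\le-2\kappa\sqrt\Pi+C\Pi+C\theta .$$

Since $\Pi=O(r)$, we eventually have $\Pi\le C\theta^2$. A leader has share at least $1/4$, so its antipode then has share $O(\theta^2)$.

By (3.3) and (3.4), with $\lambda=\kappa\theta/2$,

$$X_{j-1}\le\theta/8\quad\Longrightarrow\quad\tfrac d{dt}\ln(X_{j+p}/X_j)\ge\lambda .\tag{3.5}$$

Two classes tied for the lead must be of the form $j,j+p$. If $p=2$, the opposing leader is then $j+1$. Since $j-1$ is the antipode of $j+p$, (3.5) applies at the tie. So the leaders are $p$ consecutive classes, and they advance one at a time. Let $t_l$ be the time at which $l$ replaces $l-p$.

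During phase $l$, the class $l-p-1$ is the antipode of $l$. So (3.5) gives $X_{l-p}\le e^{-\lambda(t-t_l)}$. After a delay that depends only on $\theta$, (3.5) also applies to $X_{l+1}/X_{l+1-p}$. This ratio then grows at rate at least $\lambda$ until it equals one, at time $t_{l+1}$. Hence each phase ends, and the bound on $X_{l+1}$ holds.

Since $\Pi\le C\theta^2$, no class grows at a rate above $C\theta$, and the antipode of a leader decays at rate at least $\kappa/8$. Class $l+2$ is such an antipode throughout phase $l$, and it must reach share $1/4$ by time $t_{l+2}$. Hence

$$C\theta\,(t_{l+2}-t_{l+1})\ge\kappa(t_{l+1}-t_l)/8 .$$

For large $l$ this gives $t_{l+1}\ge Mt_l$, with $M$ of order $1/\theta$. Growth rates are bounded, so $\ln X_{l+1}(t_l)\ge-Ct_l$ for large $l$. With the previous paragraph this gives $t_{l+1}\le M't_l$.

Finally, the class replaced at time $t_l$ has share at most $e^{-\lambda t_{l+1}/2}$ at time $t_{l+1}$. It then decays at rate at least $\kappa/8$ as long as it is the antipode of a leader. This gives the last bound, after reducing $\lambda$. ∎

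### 3.2 Matching pennies on the clock

Give each class four strategies $(j,s)$, with $s\in\{\pm1,\pm2\}$. Put $D_j=\sum_s s\,x_{j,s}$. Let $\sigma_j=1$ for $0\le j\le p$ and $\sigma_j=-1$ otherwise, so that $\sigma_{j^*}=-\sigma_j$. The payoffs are

$$\pi_{j,s}=b_j+w\,\sigma_j\,s\,D_{j^*}-c\,(|s|-1).\tag{3.6}$$

Thus antipodal classes play matching pennies, and a player may double the stakes at a cost $c$.

We fix $\theta$ small and set

$$w=\theta^2/8,\qquad M''=(M')^{p+2},\qquad\eta=\frac{w\kappa}{16M''},\qquad c=\frac\eta{4K}.$$

Then (3.6) is a $\theta$-clock game.

**Proposition 3.2.** *No strategy with $|s|=2$ is used in correlated equilibrium.*

*Proof.* See Appendix A. ∎

**Proposition 3.3.** *For all small $\varepsilon$, almost every solution in the game $\varepsilon U$ eliminates all strategies with $|s|=1$.*

Together with Propositions 2.3–2.5, these two propositions prove Theorem 1.1.

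*Proof.* Take $\varepsilon$ much smaller than $c/M''$, and consider a solution as in Lemma 3.1. The letter $\lambda$ denotes a positive constant that may decrease from line to line. With $h$ the speed of the population of $j$, define

$$P_j(t)=w\sigma_j\int_0^th\,D_{j^*},\qquad\tau_j(t)=\int_0^th\ \in[\kappa t,Kt].$$

By (3.1),

$$\ln\frac{x_{j,s}}{x_{j,s'}}=(s-s')P_j-c\,(|s|-|s'|)\,\tau_j+O(\varepsilon t)+O(1).\tag{3.7}$$

The constant in $O(\varepsilon t)$ depends only on the dynamics.

For an integer $l$, write $l^\pm=l\pm(p+1)$. Both of these labels denote the antipode of class $l$. Class $l$ leads during $I_l=[t_l,t_{l+p}]$. This interval lies in $J_l=[t_{l-1},t_{l+p+1}]$, which is the gap between $I_{l^-}$ and $I_{l^+}$. Lemma 3.1 gives three facts.

- The antipode's share has a bounded integral over $J_l$, so $P_l$ varies by $O(1)$ on $J_l$.
- Outside the intervals $J_l$ with $l\equiv j$, we have $X_j=O(e^{-\lambda t})$.
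- The endpoints of $J_l$ have ratio at most $M''$.

Say that $l$ is *polarized* if, throughout $I_l$, $D_l$ has constant sign and $|D_l|\ge X_l/2$.

**Claim 3.4.** *If $l$ is large and polarized, then throughout $J_{l^+}$ one of the strategies $(l^+,\pm2)$ holds a fraction $1-O(e^{-\lambda t})$ of its class. In particular, $l^+$ is polarized.*

*Proof.* We have $|D_l|\ge1/8$ on $I_l$ and $|D_l|\le2$ always. Hence

$$|P_{l^+}(t_{l+p})|\ge w\kappa(t_{l+p}-t_l)/8-2wKt_l-O(1).$$

Since $M$ is large, $P_{l^+}$ has constant sign on $J_{l^+}$ and satisfies $|P_{l^+}(t)|\ge\eta t$ there. Since $c\tau_{l^+}\le\eta t/4$, the claim follows from (3.7). ∎

Call an antipodal pair of classes *quiet* if only finitely many of its labels $l$ are polarized. In a pair that is not quiet, Claim 3.4 applies inductively, so all strategies with $|s|=1$ are eliminated. It remains to show that almost no solution has a quiet pair. Put $Q_j=\ln(x_{j,1}/x_{j,-1})$.

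**Claim 3.5.** *If $\{j,j^*\}$ is quiet, its strategies with $|s|=2$ have shares $O(e^{-\lambda t})$. Moreover, $\min(|Q_j|,|Q_{j^*}|)=O(t^{-A})$ for every $A>0$.*

*Proof.* Let $l$ be a large label of the pair. Suppose that $|P_l(t)|\ge c\kappa t/2$ at some $t\in J_l$. Then throughout $J_l$, $P_l$ has constant sign and $|P_l|\ge c\kappa t/(2M'')-O(1)$. By (3.7), the strategies of the opposite sign are exponentially rare within the class. So $l$ is polarized, a contradiction.

Therefore $|P_l|\le c\kappa t/2$ on $J_l$, and (3.7) gives the first assertion. It follows that, for both classes of the pair,

$$D_j=X_j\tanh(Q_j/2)+O(e^{-\lambda t}).$$

By (3.1), $\dot Q_j=2w\sigma_j\tilde h\,D_{j^*}$, where $\tilde h=h+O(\varepsilon)$.

Let $m_l=(t_{l-1}+t_l)/2$ and $q_l=Q_l(m_l)$. On $[m_l,m_{l^+}]$, the antipode of class $l$ has share $O(e^{-\lambda t})$. So $Q_l=q_l+O(e^{-\lambda m_l})$ on this interval. Integrating $\dot Q_{l^+}$ over the same interval gives

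$$q_{l^+}=q_{l^-}\pm\Lambda_l\tanh(q_l/2)+O(e^{-\lambda m_l}),\qquad\Lambda_l=2w\int_{m_l}^{m_{l^+}}\tilde h\,X_l\ \longrightarrow\ \infty .$$

Since $l$ is not polarized, $|q_l|\le2$, and hence $|\tanh(q_l/2)|\ge|q_l|/3$. Let $S_l$ be the supremum of $|q_i|$ over the labels $i\ge l$ of the pair. We obtain

$$S_l\le o(1)\,S_{l^-}+O(e^{-\lambda m_l}).$$

The ratios $m_{l^+}/m_l$ are bounded, so $S_l\,m_l^A\to0$ for every $A$. This proves the second assertion. ∎

Use as coordinates the logarithms $\xi_k=\ln(x_k/x_o)$, where $o$ is a reference strategy in the population of $k$. Changing the reference is a linear map of determinant $\pm1$.

**Claim 3.6.** *There is $B$, depending on the initial condition, such that for large $t$ the Jacobian determinant of the time-$t$ map at this initial condition is at least $t^{-B}$.*

*Proof.* At time $t$, take as reference in each population the most frequent strategy $o=(j,s)$ of the leading class. Call $o$ and $(j,-s)$ *main* strategies, and let $\nu(t)$ be the total share of all other strategies.

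By Lemma 3.1, the non-leading classes contribute $O(1)$ to $\int\nu$ in each phase. By Claims 3.4 and 3.5, the non-main strategies of leading classes have exponentially small shares. Only $O(\ln t)$ phases occur before time $t$, so $\int_0^t\nu=O(\ln t)$.

Let $\mathcal J$ be the derivative of the right side of (3.1) with respect to $\xi$. We have $\partial x/\partial\xi_l=x_l(e_l-x)$, so the columns of non-main strategies are $O(\nu)$.

For $k=(j,-s)$ we have $\pi_k-\pi_o=-2w\sigma_js\,D_{j^*}$, and class $j^*$ contains no main strategy. So this difference is $O(\nu)$, and so are its derivatives in main directions.

Thus $\mathcal J$ is within $O(\nu)$ of a matrix whose nonzero entries all lie in non-main rows and main columns. That matrix has zero trace and zero square. Therefore $\operatorname{tr}\mathcal J=O(\nu)$ and $\det(I+\varepsilon\mathcal J)=1+O(\varepsilon\nu)$. The first estimate gives the claim in continuous time, and the second gives it in discrete time. ∎

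We can now finish. Let $D$ be the dimension of the state space. For integers $B$ and $T$, let $E_{B,T}$ be the set of initial conditions such that, at all times $t\ge T$ (multiples of $\varepsilon$ in discrete time):

- $|\xi(t)|\le Bt$;
- the Jacobian determinant is at least $t^{-B}$;
- $\min_j|Q_j(t)|\le t^{-B-D-1}$.

By Claims 3.5 and 3.6, every solution as in Lemma 3.1 that has a quiet pair starts in some $E_{B,T}$. Each $Q_j$ is a nonzero linear form in $\xi$, so the image of $E_{B,T}$ at time $t$ has volume $O(t^{-B-1})$. The time-$t$ map is injective, so $E_{B,T}$ has volume $O(1/t)$. It is therefore null. ∎

*Perturbation of payoffs.* Lemma 3.1 also yields Theorem 1.2(b). Give each class two strategies, with payoffs

$$\pi_{j,0}=b_j,\qquad\pi_{j,1}=b_j+w\,(X_{j-1}+X_{j+p-1}-\tfrac34).\tag{3.8}$$

**Proposition 3.7.** *Let $\theta$ be small, and then $w>0$ small. Let $U$ be close enough to (3.8) and $\varepsilon\le\theta^2$. In $\varepsilon U$, only the strategies $(j,0)$ are used in Nash equilibrium, and almost every solution eliminates them.*

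*Proof.* For the equilibria, see Appendix A. By Lemma 3.1, $\pi_{l,1}-\pi_{l,0}\ge w/5$ on $[t_{l-1},t_{l+p}]$, except during a set of times of bounded length. This difference is always at least $-w$. At times within a bounded distance of $I_l$, (3.1) therefore gives

$$\ln(x_{l,1}/x_{l,0})\ge\kappa w\,(t_l-t_{l-1})/10-2Kw\,t_{l-1}-O(1),$$

which tends to infinity because $M$ is large. By Lemma 3.1, the share of a class tends to zero as the distance to the intervals in which it leads grows. So $x_{j,0}\to0$ for every $j$. ∎

## 4 Discussion

In the games of Theorem 1.1, the limit of any time-average of play is supported on strategies that no correlated equilibrium ever recommends. This holds in particular for two players using multiplicative weights. Multiplying the payoffs by $\varepsilon$ then only changes the step size. So one fixed $12\times12$ game works for every small constant step size and almost all initial weights.

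*More populations.* Theorem 1.1 extends to any number of populations. Let $A$ be the set of player 1's strategies that are used in correlated equilibrium. Add players with two strategies each, whose choices affect nobody else. Their first strategy pays $0$. Their second pays $-\varepsilon$ if player 1 plays in $A$, and $\varepsilon$ otherwise. Every correlated equilibrium recommends the first strategy. Along almost every solution $x(A)\to0$, so the first strategy is eventually worse by a fixed margin and is eliminated.

*Some structure is necessary.* The theorem does not extend to all single-population dynamics satisfying $\dot x\cdot Ux\ge0$, if these may depend on the game in an arbitrary way. By the duality theorem of Nau and McCardle (1990), symmetrized, every symmetric game admits rates $r_{kl}\ge0$ such that

$$\sum_lr_{kl}(u_{lj}-u_{kj})+\sum_lr_{jl}(u_{lk}-u_{jk})\ge0\qquad\text{for all }k,j,$$

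with strict inequality whenever $(k,j)$ has probability zero in every correlated equilibrium. The linear dynamics with switching rates $r_{kl}$ satisfies $\dot x\cdot Ux\ge0$, and each of its solutions converges to a rest point. There the inequality must be an equality on the support. So only strategies used in correlated equilibrium survive.

*Open questions.* For correlated equilibrium, we obtained an open set of games only for hybrid dynamics in one population. Game (3.6) relies on an exactly zero-sum component. We do not know whether the two-population replicator dynamics eliminates all strategies used in correlated equilibrium, from almost all initial conditions, on an open set of games. Our proofs also leave out dynamics that are degenerate at small payoff differences, such as (1.2) with $\alpha(u)=u_+^2$ and $\beta=\gamma=0$.

## Appendix A. Equilibria

**Proof of Proposition 2.3.** Let $\mu$ be a correlated equilibrium. For a strategy $k$ of player 1, put $m_k=\sum_l\mu(k,l)v_l$.

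Deviating from $k$ to one of its two neighbors on its ring is unprofitable. So $\bar v_ke^{i\theta}m_k$ is either zero or has argument in $[-\pi/n,\pi/n]$. Since $\pi/n<\theta<\pi/2$, we get $\operatorname{Im}(\bar v_km_k)\le0$, with equality only if $m_k=0$.

Summing over $k$ gives $\operatorname{Im}\mathbb E_\mu[\bar v_kv_l]\le0$. The same argument for player 2 gives the reverse inequality. Hence all $m_k$ vanish, for both players.

Given any recommendation, only the terms $F_a$ then matter. Ring 2 is strictly better than ring 3, so $L_3$ is unused. Ring 1 is then strictly better than ring 2, so $L_2$ is unused.

Now let $n$ be odd. For a function $\phi$ on a ring, define

$$(T\phi)(k)=\phi(k+1)-\phi(k)+\tau\,(\text{mean of }\phi-\phi(k)).$$

This is a combination, with positive weights, of the gains from all deviations within the ring. The operator $T$ multiplies the positions $v_k$ by $\zeta=e^{2\pi i/n}-1-\tau$. Choose $\tau>0$ such that $\arg\zeta=\theta+\pi/2$. Applying $T$ to the columns of (2.2) then gives $|\zeta|\langle iv_k,v_l\rangle$, which is antisymmetric in $(k,l)$.

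Let $S$ be the matrix on $L_1\times L_1$ with $S_{k,k+1}=-S_{k+1,k}=1$ and zeros elsewhere. Let $H$ be the circulant matrix with zero row and column sums such that $TH=S$. Since $n$ is odd, $H$ is invertible on vectors with zero sum. Add a small positive multiple of $H$ to the $L_1\times L_1$ block of the game.

In the new game, the weighted gains of the two players sum to zero at every profile. So in any correlated equilibrium, a player is indifferent between a recommendation and every other strategy of the same ring. For recommendations in $L_2\cup L_3$ this gives $m_k=0$. As before, $L_3$ is unused. Then $L_2$ is unused too, since the uniform mixture on $L_1$ would earn $1/2$ more.

The $L_1\times L_1$ block is circulant and invertible on vectors with zero sum. Indifference therefore forces every conditional distribution to be uniform on $L_1$. So the correlated equilibrium is unique.

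The set of finite games with a unique correlated equilibrium is open (Viossat, 2008b). In nearby games, this equilibrium is a Nash equilibrium close to the uniform distribution on $L_1$. Against it, $L_2$ and $L_3$ are strictly worse than $L_1$. ∎

**Proof of Proposition 3.2.** Consider a correlated equilibrium. Deviating from $(j,s)$ to $(j,-s)$ reverses the matching pennies term and changes nothing else. So this term has nonnegative expectation given each recommendation, for both players. The two players' terms sum to zero at every profile, so all these conditional expectations vanish. A player told to play $(j,\pm2)$ would then gain $c$ by playing $(j,\pm1)$. ∎

**Equilibria in Proposition 3.7.** Consider first a Nash equilibrium, symmetric or not, of the clock (3.2). By (3.3), if one player uses class $j$, then the other uses class $j-1$.

If $p=2$, both supports are therefore full. The indifference conditions $b_{j+2}=b_j$ and (3.3) then give $X_j=1/3$ for all $j$.

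If $p=1$, either both supports are full, or one is $\{0,2\}$ and the other is $\{1,3\}$. We have

$$b_j-b_{j+2}=2\theta(X_{j-1}-X_{j+1})+X_j-X_{j+2}.$$

In both cases, indifference gives $X_j=X_{j+2}$ for all $j$ and for each player.

Thus $X_{j-1}+X_{j+p-1}\le2/3$ in every equilibrium. By upper hemicontinuity, this sum is below $0.7$ in all equilibria of games near (3.8), when $w$ is small. So $(j,1)$ is strictly worse than $(j,0)$ in these equilibria. ∎

## Appendix B. Best-reply dynamics in the ring game

We prove Proposition 2.5. Excluding finitely many values of $\theta$, we may assume that $u_{kb}\ne u_{lb}$ for all $b$ and all $k\ne l$.

Under the best-reply dynamics, $\dot x\cdot\pi=\max_k\pi_k-\bar\pi$. So (2.3) holds with $\kappa=1/50$, and Step 1 of Proposition 2.4 applies to every solution. Near $\Gamma$, no strategy of $L_1$ is a best reply, so $L_1$ is eliminated.

Near $O$, all best replies lie in $L_1$, within angle $\theta+\pi/n$ of the opponent's mean position. So $q=\langle z,z'\rangle$ satisfies

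$$\dot q\ge\tfrac12(|z|+|z'|)-2q\ge\tfrac14(|z|+|z'|)\ge\tfrac12\sqrt{|q|}.$$

If $(z,z')$ never vanished, $q$ would be strictly increasing, would become positive in finite time, and would then be unbounded. So a solution that stays near $O$ reaches $z=z'=0$, where all of $L_1$ is tied.

Let $\Sigma$ be the set of states at which some population has at least three pure best replies or, if $p=2$, at which both populations have at least two. It suffices to show that almost every solution is unique and avoids $\Sigma$. We use a volume argument in the spirit of Aizenman (1978) and Swenson et al. (2018).

Any three rows of $U$ are affinely independent. Indeed, average an affine relation between them over each ring of columns. This shows that its coefficients sum to zero within each ring. The relation then reduces to one between at most three points of a circle, and so it is trivial. Hence $\Sigma$ lies in finitely many affine subspaces of codimension two.

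Consider a tie between $k$ and $l$ outside $\Sigma$. If the opponent moves towards $b$, the derivative of $\pi_l-\pi_k$ is $u_{lb}-u_{kb}\neq0$. If $p=2$, then $b$ is the same on both sides of the tie. If $p=1$, then $b=k$ on one side and $b=l$ on the other, and the second value exceeds the first by

$$u_{kk}+u_{ll}-u_{kl}-u_{lk}\ge|v_k-v_l|^2\cos\theta>0 .$$

In both cases, a solution that arrives at the tie crosses it transversally, and its normal speed does not decrease.

So as long as they avoid $\Sigma$, solutions from states without ties are unique and do not merge. Their time-$t$ map multiplies volumes by at least $e^{-Dt}$, where $D$ is the dimension of the state space.

A solution that first reaches $\Sigma$ before time $T$ is within $O(\delta)$ of $\Sigma$ at some earlier multiple of $\delta$. This neighborhood of $\Sigma$ has volume $O(\delta^2)$, and there are at most $T/\delta+1$ such multiples. The corresponding initial conditions therefore have measure $O(\delta)$ for every $\delta>0$, so they form a null set. ∎
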